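\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tD}{\widetilde{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The $K(\pi,1)$ problem for $\tB_n$]{An elementary solution of the
$K(\pi,1)$ problem for the affine Artin group of type $\tB_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a one-page proof of the theorem of Callegaro, Moroni and
Salvetti that the complexified arrangement of type $\tB_n$ has aspherical
complement. The proof consists of two explicit coverings and one explicit local
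trivialization, and uses only textbook topology. The same trivialization,
together with a theorem of Allcock, also gives a short proof in type $\tD_n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an affine Weyl group, generated by affine reflections of $\R^n$, and
let $\bY(W)$ be what remains of $\C^n$ when the complexified mirrors are
removed. The fundamental group of the orbit space $\bX(W)=\bY(W)/W$ is the Artin
group $G_W$ (see \cite{vdL}). The $K(\pi,1)$ problem asks whether the higher
homotopy groups of these spaces vanish.

A positive answer was given by Okonek \cite{Ok} in types $\widetilde A_n$ and
$\widetilde C_n$, by Callegaro, Moroni and Salvetti \cite{CMS} in type $\tB_n$,
and by Paolini and Salvetti \cite{PS} in all affine types. A proof for all Artin
groups has recently been announced in \cite{Op}. These last two arguments are
long. Our purpose is to give an elementary proof of the main theorem of
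\cite{CMS}; the cohomology computations of that paper are not revisited.

\begin{theorem}[\cite{CMS}]\label{thm:B}
For every $n\geq 3$, both $\bY(\tB_n)$ and $\bX(\tB_n)$ are $K(\pi,1)$ spaces.
\end{theorem}

In \cite{CMS} the question is reduced to the finite arrangement formed by the
mirrors of $D_{n+1}$ and one coordinate hyperplane $y_1=0$. This arrangement is
simplicial, and the conclusion rests on Deligne's theorem \cite{De}. One can
avoid that theorem by showing that
\begin{equation}\label{eq:cubic}
(y_1,\dots,y_{n+1})\longmapsto
\big(y_1(y_i^2-y_{n+1}^2)\big)_{1\leq i\leq n}
\end{equation}
fibres the complement over a configuration space, which is aspherical by Fadell
and Neuwirth \cite{FN}. This was done by Amend, Deligne and R\"ohrle \cite{ADR},
for a larger class of arrangements, and by Li and Roushon \cite{LR}, who deduced
Theorem~\ref{thm:B}. Both papers compactify the fibres in projective space,
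prove that the resulting curves are smooth and analyse their points at infinity.
They then apply, respectively, a relative form of Ehresmann's theorem and Thom's
first isotopy lemma.

The idea of our proof is the following. Up to coverings and a factor
$\C\times\C^*$, a point of $\bY(\tB_n)$ consists of distinct complex numbers
$a_1,\dots,a_{n+1}$, a number $t\neq a_{n+1}$, and square roots of
$t-a_1,\dots,t-a_n$. When the $a_i$ move a little, we drag $t$ along with them
and replace each square root by the nearest new one. This trivializes the
projection to the $a_i$, whose fibres are open surfaces. No compactification and
no fibration theorem is needed. Even the asphericity of configuration spaces
need not be quoted, since it is the case of the same argument with no square
roots.

The ingredients have the following sources. The auxiliary space $\bV$ of
Section~\ref{sec:B} and the extra factor $\C^*$ come from \cite{CMS}. The use of
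trigonometric coverings goes back to \cite{Ok} and to Allcock's orbifold
pictures \cite{Al02}. Dragging the plane along with a configuration is the
method of \cite{FN}. Our projection is essentially the map $(y_i^2-y_{n+1}^2)_i$
which Brieskorn \cite{Br} used in type $D$ (see \cite{AR} for other variants).
What we add is the explicit trivialization, which makes it plain that
Brieskorn's map remains a bundle after the hyperplane $y_1=0$ is deleted. Thus
the factor $y_1$ in \eqref{eq:cubic}, and the algebraic geometry that comes with
it, can be dropped.

The trivialization also lets us drag two points at once. This gives a short
proof of a second known theorem, by an argument that we have not seen elsewhere.

\begin{theorem}[\cite{PS}]\label{thm:D}
For every $n\geq 4$, both $\bY(\tD_n)$ and $\bX(\tD_n)$ are $K(\pi,1)$ spaces.
\end{theorem}

Section~\ref{sec:pre} contains notation and standard facts.
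Theorem~\ref{thm:B} is proved in Section~\ref{sec:B}. Section~\ref{sec:D}, on
which nothing earlier depends, deduces Theorem~\ref{thm:D} with the help of a
curvature criterion of Allcock.

\section{Preliminary results}\label{sec:pre}

\subsection{The arrangements}
In the standard coordinates we have
\begin{align*}
\bY(\tD_n)&=\{x\in\C^n \mid x_i\pm x_j\notin\Z \text{ for } i\neq j\},\\
\bY(\tB_n)&=\bY(\tD_n)\cap(\C\setminus\Z)^n.
\end{align*}
The space $\bY(W)$ is connected, being the complement of a locally finite family
of complex hyperplanes. The group $W$ acts on it freely and properly
discontinuously, so $\bY(W)\to\bX(W)$ is a covering.

One may prefer the model built on the Tits cone. It consists of the pairs
$(\mu,v)\in\C\times\C^n$ with $\operatorname{Re}\mu>0$ and $v/\mu\in\bY(W)$. The
map $(\mu,v)\mapsto(\mu,v/\mu)$ identifies it equivariantly with the product of
a half-plane and $\bY(W)$, so the choice of model makes no difference.

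\subsection{Aspherical spaces}
We call a space \emph{aspherical} if $\pi_r=0$ for all $r\geq2$ and all base
points; it need not be connected. We use three standard facts.
\begin{enumerate}
\item[(a)] If $E\to B$ is a surjective covering, then $E$ is aspherical if and
only if $B$ is.
\item[(b)] A locally trivial bundle with aspherical base and fibres has
aspherical total space, by the homotopy exact sequence.
\item[(c)] A surface without compact components is aspherical.
\end{enumerate}
By (a), in both theorems we only have to show that $\bY(W)$ is aspherical.

\subsection{Configurations and square roots}
For $m\geq1$ let
\[
F_m=\{a\in\C^m\mid a_i\neq a_j\text{ for }i\neq j\},
\]
and for $0\leq k\leq m$ let
\[
E_{m,k}=\left\{(a,t,z)\in F_m\times\C\times\C^k \;\middle|\;
\begin{array}{ll}
z_i^2=t-a_i&\text{for } i\leq k\\
t\neq a_i&\text{for } i>k
\end{array}\right\}.
\]
In particular $E_{m,0}=F_{m+1}$. We write $p\colon E_{m,k}\to F_m$ for the
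projection, and $S_a$ for its fibre over $a$, viewed as a set of pairs $(t,z)$.

\section{The $K(\pi,1)$ problem in type $\tB_n$}\label{sec:B}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The map $x\mapsto\cos\pi x$ is a covering of $\C\setminus\{\pm1\}$ by
$\C\setminus\Z$, and
\begin{equation}\label{eq:cos}
\cos^2\pi x=\cos^2\pi x'\quad\Longleftrightarrow\quad
x+x'\in\Z\ \text{ or }\ x-x'\in\Z .
\end{equation}
Applied to each coordinate, it therefore makes $\bY(\tB_n)$ a covering of
\[
\bV=\{v\in\C^n\mid v_1^2,\dots,v_n^2,1\text{ are pairwise distinct}\}.
\]
Next, map $(t,\lambda,v)\in\C\times\C^*\times\bV$ to $(a,t,z)\in E_{n+1,n}$,
where
\[
a=(t-\lambda^2v_1^2,\ \dots,\ t-\lambda^2v_n^2,\ t-\lambda^2),
\qquad z=\lambda v .
\]
This is a double covering: a preimage of $(a,t,z)$ is given by a square root
$\lambda$ of the nonzero number $t-a_{n+1}$, and then $v=z/\lambda$. By
Lemma~\ref{lem} below, $E_{n+1,n}$ is aspherical. By (a), so are
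$\C\times\C^*\times\bV$, its factor $\bV$, and $\bY(\tB_n)$.
\end{proof}

\begin{lemma}\label{lem}
The projection $p\colon E_{m,k}\to F_m$ is a locally trivial bundle whose fibres
are Riemann surfaces without compact components. All the spaces $F_m$ and
$E_{m,k}$ are aspherical.
\end{lemma}

\begin{proof}
Fix $a\in F_m$. Since the $a_i$ are distinct, at most one $z_i$ vanishes at any
point of $S_a$. If none does, $t$ is a local coordinate on $S_a$ at that point;
if $z_i$ does, $z_i$ is a local coordinate. So $S_a$ is a Riemann surface. The
holomorphic function $t$ has finite fibres, so no component of $S_a$ is compact.

Choose $\delta>0$ with $|a_i-a_j|\geq\delta$ for $i\neq j$, and let
$U\subset F_m$ be the neighbourhood of $a$ defined by
$\sum_i|b_i-a_i|<\delta/2$. For $b\in U$ and $t\in\C$ put
\[
h_b(t)=t+\sum_{i=1}^m(b_i-a_i)\max\Big(0,\ 1-\frac{|t-a_i|}{\delta}\Big).
\]
Then $h_b(a_i)=b_i$, and $h_b-\mathrm{id}$ is $\frac12$-Lipschitz. By the
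contraction principle, $h_b$ is a bijection of $\C$ and $h_b^{-1}(t')$ is
continuous in $(b,t')$. The Lipschitz bound, applied to $t$ and $a_i$, also
gives
\[
h_b(t)-b_i=q_i\cdot(t-a_i)\qquad\text{with}\quad |q_i-1|\leq\tfrac12,
\]
where $q_i=q_i(b,t)$ is taken to be $1$ when $t=a_i$. Using the principal branch
of the square root, we obtain a map over $U$
\begin{equation}\label{eq:triv}
U\times S_a\longrightarrow p^{-1}(U),\qquad
(b,t,z)\longmapsto
\big(b,\ h_b(t),\ (z_1\sqrt{q_1},\dots,z_k\sqrt{q_k})\big).
\end{equation}
It has an inverse, which sends $(b,t',z')$ to the point with $t=h_b^{-1}(t')$
and $z_i=z_i'/\sqrt{q_i(b,t)}$. Both maps are continuous. Indeed, $q_i$ is
continuous where $t\neq a_i$; where $t=a_i$ we have $z_i=z_i'=0$, and it is
enough that $q_i$ and $1/q_i$ are bounded. Hence \eqref{eq:triv} is a local
trivialization.

By (b) and (c), if $F_m$ is aspherical then so is every $E_{m,k}$, including
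$E_{m,0}=F_{m+1}$. As $F_1=\C$, the last assertion follows by induction on $m$.
\end{proof}

\begin{remark}
The main theorem of \cite{LR}, that $G_{\tB_n}$ is virtually poly-free, follows
as well. The kernel of $\pi_1(E_{m,k})\to\pi_1(F_m)$ is the free group
$\pi_1(S_a)$, so $\pi_1(E_{n+1,n})$ and its subgroup $\pi_1(\bV)$ are poly-free.
Moreover $\bV$ is a finite covering of $\bX(\tB_n)$, because it is the quotient
of $\bY(\tB_n)$ by the finite index subgroup $(2\Z\rtimes\{\pm1\})^n$ of $W$.
\end{remark}

\section{The $K(\pi,1)$ problem in type $\tD_n$}\label{sec:D}

Here the fibres will have complex dimension two. In place of (c) we use the
following result (see also \cite[Theorem~1.3]{Al13} for a generalization).

\begin{theorem}[\cite{Al00}]\label{thm:allcock}
Let $M$ be a complete connected Riemannian manifold of nonpositive sectional
curvature. Consider a locally finite family of properly embedded, totally
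geodesic submanifolds of codimension two, any two of which have orthogonal
normal planes wherever they meet. Then the complement of their union is
aspherical. \qed
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Take $m=k=n$ and let
\[
P=\{(a,t,z,s,w)\mid a\in F_n,\ \ (t,z),(s,w)\in S_a,\ \ t\neq s\}.
\]
Map $(t,\lambda,x)\in\C\times\C^*\times\bY(\tD_n)$ to the point of $P$ with
\[
s=t-\lambda^2,\quad z_i=\lambda\cos\pi x_i,\quad
w_i=\sqrt{-1}\,\lambda\sin\pi x_i,\quad a_i=t-z_i^2 .
\]
On $P$ we have $(z_i+w_i)(z_i-w_i)=t-s\neq0$. A preimage of a point of $P$ is
thus given by a square root $\lambda$ of $t-s$ and, for each $i$, a logarithm
$\sqrt{-1}\,\pi x_i$ of $(z_i+w_i)/\lambda$; by \eqref{eq:cos}, every such
choice gives $x\in\bY(\tD_n)$. So our map is a surjective covering, and it
suffices to show that $P$ is aspherical.

Apply \eqref{eq:triv} to $(t,z)$ and $(s,w)$ simultaneously. Since $h_b$ is
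bijective, this is a local trivialization of $P\to F_n$. The base is aspherical
by Lemma~\ref{lem} and the fibres are aspherical by Lemma~\ref{lem:pairs} below,
so (b) applies.
\end{proof}

\begin{lemma}\label{lem:pairs}
For $n\geq3$, the fibres of $P\to F_n$ are aspherical.
\end{lemma}

\begin{proof}
The group $\{\pm1\}^n$ acts on $S_a$ by changing the signs of the $z_i$, and its
orbits are the level sets of $t$. Hence the fibre of $P$ over $a$ is the
complement in $S_a\times S_a$ of the graphs of these $2^n$ automorphisms.

The surface $S_a$ is connected, because moving $t$ once around $a_i$ changes the
sign of $z_i$ alone. Its Euler characteristic is $2^n(1-n)+n\,2^{n-1}<0$. By
uniformization it carries a complete hyperbolic metric for which all holomorphic
automorphisms are isometries. The product metric on $S_a\times S_a$ is complete
and nonpositively curved, and the graphs are properly embedded, totally geodesic
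and of codimension two.

Suppose that the graphs of $g\neq g'$ meet above $\xi\in S_a$, so that
$g^{-1}g'$ fixes $\xi$. At most one $z_i$ vanishes at $\xi$. Therefore
$g^{-1}g'$ changes the sign of exactly one $z_i$, which vanishes at $\xi$ and is
a local coordinate there. It follows that $dg'=-dg$ at $\xi$. Since $dg$ is an
isometry, the tangent planes $\{(u,dg(u))\}$ and $\{(u,-dg(u))\}$ of the two
graphs are orthogonal complements of each other. Theorem~\ref{thm:allcock} now
gives the result.
\end{proof}

\end{document}
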